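\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\bs}{\bar s}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\oRm}{\overset{\circ}{\Rm}}

\begin{document}

\title[Explicit pinching for the $L^2$ curvature flow]{Explicit pinching for the gradient flow of the $L^2$ curvature energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^2$ curvature flow on a closed four-manifold with positive Yamabe constant converges exponentially to a round metric if the squared $L^2$ norm of the initial concircular curvature is at most $4\pi^2\chi(M)$. This was previously known with a non-computable constant in place of $4\pi^2$. The optimal constant is at most $16\pi^2$. When the traceless Ricci energy is below a computable threshold, we obtain convergence for Weyl energy in the full range $[0,16\pi^2\chi(M))$. On this range we also bound the Weyl energy linearly by the traceless Ricci energy.
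\end{abstract}

\maketitle

\section{Introduction}

This paper gives quantitative conditions under which the $L^2$ curvature flow of a four-manifold converges to a round metric. All manifolds are closed and connected. We write $\Rm$, $W$, $r$, $z$ and $s$ for the Riemann, Weyl, Ricci, traceless Ricci and scalar curvatures, and $Y_{[g]}$ for the Yamabe constant. All norms are full tensor norms, so that $|W|^2=W_{ijkl}W^{ijkl}$. The concircular curvature is
\[
\oRm:=\Rm-\tfrac1{24}s\,g\odot g,\qquad |\oRm|^2=|W|^2+2|z|^2 ,
\]
where $\odot$ is the Kulkarni--Nomizu product. Let $\FF(g):=\frac12\int_M|\Rm|^2dV$. The $L^2$ curvature flow, studied in \cite{Streets1}, is
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=-\grad\FF,\qquad g(0)=g_0 .
\end{equation}
A metric is \emph{critical} if $\grad\FF=0$. The Gauss--Bonnet formula
\begin{equation}\label{GB}
32\pi^2\chi(M)=\int_M\left(|W|^2-2|z|^2+\tfrac16s^2\right)dV
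\end{equation}
shows that $\FF=16\pi^2\chi(M)+2\int|z|^2dV$.

Streets \cite[Theorem 1]{Streets2} proved that there is $\epsilon>0$ such that (\ref{flow}) converges to a round metric whenever $Y_{[g_0]}>0$ and $\int|\oRm|^2dV\le\epsilon\chi(M)$. His proof is by compactness and gives no value for $\epsilon$. He suggested that the optimal value might be $16\pi^2$, in view of the theorem of Chang, Gursky and Yang \cite[Theorem A]{CGY}: if $Y_{[g]}>0$ and $\int|W|^2dV<16\pi^2\chi(M)$, then $M$ is diffeomorphic to $S^4$ or $\mathbb{RP}^4$. He also pointed out the main obstacle. The flow decreases $\int|z|^2$, but it does not evidently control $\int|W|^2$, and hence the Yamabe constant.

Bour \cite{Bour} obtained explicit constants for other flows, namely the gradient flows of $\frac{1-\alpha}4\int|W|^2+\frac\alpha2\int|z|^2$ with $0<\alpha<1$, where the functional itself bounds the Weyl energy. For $\alpha\ge\frac4{13}$ he proves subsequential convergence if $Y_{[g_0]}>0$ and
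\[
\int_M\Big(|W|^2+\frac{2\alpha}{1-\alpha}|z|^2\Big)dV<\frac{32}9\pi^2\chi(M).
\]
The flow (\ref{flow}) is the endpoint $\alpha=1$, at which this condition degenerates. Our main result gives an explicit constant for (\ref{flow}) itself.

\begin{thm}\label{mainthm}
Let $(M^4,g_0)$ satisfy
\[
Y_{[g_0]}>0,\qquad \int_M|\oRm|^2dV\le4\pi^2\chi(M).
\]
Then the solution to (\ref{flow}) exists for all time, $\int_M|\oRm|^2dV$ is nonincreasing along it, and it converges exponentially in every $C^k$ norm to a metric of constant positive curvature on $S^4$ or $\mathbb{RP}^4$.
\end{thm}

The Fubini--Study metric is a fixed point of (\ref{flow}) with $z=0$ and $\int|W|^2dV=16\pi^2\chi$. So the optimal constant lies between $4\pi^2$ and $16\pi^2$. We do not determine it. We do reach $16\pi^2$ for the Weyl part of the energy when the Ricci part is small.

\begin{thm}\label{sharpthm}
There is a computable constant $\epsilon>0$ such that the conclusions of Theorem \ref{mainthm} hold whenever
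\[
Y_{[g_0]}>0,\qquad\int_M|W|^2dV<16\pi^2\chi(M),\qquad\int_M|z|^2dV\le\epsilon .
\]
\end{thm}

The convergence statement of Theorem \ref{sharpthm}, with a non-computable $\epsilon$, can also be deduced by combining \cite{Streets2} with a recent compactness theorem of Lai \cite[Lemma 2.1, Corollary 2.2]{Lai} and Gursky's gap theorem for Einstein metrics \cite{Gursky2}. Our proof uses no compactness. It leads to the following linear estimate, which has no smallness hypothesis on $z$. Here $\bs$ is the mean value of $s$.

\begin{thm}\label{linearthm}
There is a computable constant $C$ such that every $(M^4,g)$ with $Y_{[g]}>0$ and $\int|W|^2dV<16\pi^2\chi(M)$ satisfies
\[
\int_M\left|\Rm-\tfrac1{24}\bs\,g\odot g\right|^2dV\le C\int_M|z|^2dV .
\]
\end{thm}

In particular the metrics in Theorem \ref{sharpthm} turn out to have small Weyl energy. The Fubini--Study metric shows that $16\pi^2$ cannot be increased in Theorem \ref{sharpthm} or Theorem \ref{linearthm}.

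The main new point is that $\int|\oRm|^2$ is monotone along (\ref{flow}), which removes the obstacle described above. Chang and Chen \cite{CC} proved monotonicity of this quantity along the Ricci flow, under a stronger pinching. For (\ref{flow}) it comes from the fact that the Bach tensor is trace-free and divergence-free, together with a coercive estimate for $\grad\FF$. The idea of deriving exponential convergence from such an estimate is taken from \cite{Streets2}. The estimate also gives a gap theorem.

\begin{thm}[Gap Theorem]\label{gapthm}
A critical metric satisfying the hypotheses of Theorem \ref{mainthm} or Theorem \ref{sharpthm} has constant positive curvature.
\end{thm}

With $\frac{32}9\pi^2$ and a strict inequality in place of $4\pi^2$, the first case follows from \cite[Theorem 1.12]{Bour}.

The paper is arranged as follows. Section 2 contains the Sobolev inequality and estimates for the scalar curvature. In section 3 we prove the coercive estimate and Theorem \ref{gapthm}, and in section 4 the monotonicity. Section 5 establishes long time existence, and section 6 completes the proofs of Theorems \ref{mainthm}--\ref{linearthm}. Section 7 records what remains open. The appendix, section 8, proves an $L^4$ inequality for the Weyl tensor.

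\section{Sobolev Constant Estimate}

The hypotheses of Theorem \ref{mainthm} force $\chi(M)>0$, since otherwise $g_0$ would have constant positive curvature and $\chi(M)=0$. Hence \cite[Theorem A]{CGY} applies in all four theorems. Passing to the universal cover, we assume from now on that $M=S^4$. By uniqueness, the flow on the cover descends to the quotient.

To remove factors of $\pi$, we scale the metric to have volume $\pi^2$ and take all integrals with respect to the probability measure $\pi^{-2}dV$. The flow preserves this normalization, because $\tr\grad\FF=-\Delta s$ (see Lemma \ref{identities}). We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ inner product. Set
\[
w=\|W\|^2,\quad\zeta=\|z\|^2,\quad f=s-\bs,\quad y=\sqrt{\frac{64-w}6},\quad\eta=\sqrt{\frac\zeta3}.
\]
We always assume $Y_{[g]}>0$ and $w<64$. Formula (\ref{GB}) and the signature formula give
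\begin{equation}\label{GB2}
\bs^2+\|f\|^2=\|s\|^2=36(y^2+\eta^2),\qquad\|W^+\|^2=\|W^-\|^2=\tfrac12w .
\end{equation}
Since $y$ is conformally invariant, applying (\ref{GB2}) to a Yamabe minimizer gives Gursky's bound $Y_{[g]}\ge6\pi y$ \cite{Gursky1}. Therefore, for all Lipschitz functions $u$,
\begin{equation}\label{sob}
y\|u\|_4^2\le\int|\N u|^2+\tfrac16su^2 .
\end{equation}

We consider metrics satisfying one of the conditions
\[
\text{(I)}\quad w+2\zeta\le8,\qquad\qquad\text{(II)}\quad w+2\zeta\le33\ \text{ and }\ \zeta\le\epsilon_0 ,
\]
where $\epsilon_0\le\frac12$ is fixed in the proof of Proposition \ref{coercive}. The hypothesis of Theorem \ref{mainthm} is (I). That of Theorem \ref{sharpthm}, with $\epsilon=\pi^2\epsilon_0/2$, implies (II). Since $\eta^2/y^2=2\zeta/(64-w)\le\frac18$ in both cases, we have
\begin{equation}\label{range}
\eta<\tfrac38y,\qquad2<y<3.3 .
\end{equation}
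Until the end of section 4, and in the appendix, $C$ denotes a computable universal constant which does not depend on $\epsilon_0$.

\begin{lemma}\label{scalar}
If (I) or (II) holds, then $6y\le\bs\le\frac{13}2y$, $\|f\|\le6\eta$, and
\begin{align}
(y-\eta)\|f\|_4^2&\le\|\N s\|^2+2\bs\zeta,\label{f4}\\
\|\N s\|^4&\le12\zeta\|\Delta s\|^2,\label{interp}\\
\left(y-2\eta+\tfrac1{12}\bs\right)\|\N s\|^2&\le\|\Delta s\|^2.\label{poincare}
\end{align}
\end{lemma}

\begin{proof}
Taking $u=1$ in (\ref{sob}) gives $\bs\ge6y$. Then (\ref{GB2}) and (\ref{range}) give $\bs\le\frac{13}2y$ and $\|f\|^2\le36\eta^2=12\zeta$. The last bound is the almost Schur inequality of Ge and Wang \cite{GW}. Taking $u=f$ in (\ref{sob}),
\[
y\|f\|_4^2\le\|\N s\|^2+\tfrac16\bs\|f\|^2+\tfrac16\|f\|\,\|f\|_4^2 ,
\]
which gives (\ref{f4}). Inequality (\ref{interp}) follows from $\|\N s\|^2=-(f,\Delta s)$.

The eigenvalues of $z$ are at most $\frac{\sqrt3}2|z|$ in absolute value. Bochner's formula and (\ref{sob}) with $u=|\N s|$ therefore yield
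\begin{align*}
\|\Delta s\|^2&=\int|\N^2s|^2+\tfrac16s|\N s|^2+\tfrac1{12}(\bs+f)|\N s|^2+z(\N s,\N s)\\
&\ge\left(y-\tfrac12\eta-\tfrac32\eta\right)\|\N s\|_4^2+\tfrac1{12}\bs\|\N s\|^2 .
\end{align*}
As $y>2\eta$ and $\|\N s\|_4\ge\|\N s\|$, this proves (\ref{poincare}).
\end{proof}

\section{Coercive Estimate and Gap Theorem}

Write $E=\grad\FF$, $(W\circ z)_{ij}=W_{ikjl}z^{kl}$ and $(\delta W)_{jkl}=\N^iW_{ijkl}$. We will estimate the quantity $Q$ defined by
\begin{gather*}
G=\int\langle W\circ z,z\rangle,\qquad A=\int\tr z^3,\qquad I=\int|\N z|^2+\tfrac16s|z|^2,\\
Q=I-2G+2A .
\end{gather*}
By (\ref{sob}) and Kato's inequality,
\begin{equation}\label{Ilower}
I\ge y\|z\|_4^2 .
\end{equation}

\begin{lemma}\label{identities}
One has $\tr E=-\Delta s$ and
\begin{align}
(E,z)&=2Q-\tfrac14\|\N s\|^2,\label{Ez}\\
2\|\delta W\|^2&=Q+G+\tfrac16\int s|z|^2-\tfrac1{12}\|\N s\|^2.\label{cotton}
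\end{align}
\end{lemma}

\begin{proof}
By \cite[Lemma 6]{Streets2},
\begin{equation}\label{Eformula}
E=-2\Delta r+\N^2s+\tfrac13sz+4z^2-|z|^2g-4W\circ z .
\end{equation}
The first two claims follow from this and $\divg z=\frac14\N s$.

Let $S=z+\frac1{12}sg$. The Bianchi identity gives $|\delta W|^2=\frac14|\N_iS_{jk}-\N_jS_{ik}|^2$. Integrating by parts and commuting derivatives,
\[
2\|\delta W\|^2=\int|\N S|^2-|\divg S|^2+\langle r,z^2\rangle-R_{ikjl}z^{ij}z^{kl}.
\]
Here
\begin{gather*}
|\N S|^2-|\divg S|^2=|\N z|^2-\tfrac1{12}|\N s|^2,\qquad\langle r,z^2\rangle=\tr z^3+\tfrac14s|z|^2,\\
R_{ikjl}z^{ij}z^{kl}=\langle W\circ z,z\rangle-\tr z^3-\tfrac1{12}s|z|^2 .
\end{gather*}
This gives (\ref{cotton}).
\end{proof}

Next we bound the cubic terms. The first inequality below is of the kind used in \cite{Bour}. The second exploits the fact that the two terms cannot be extremal at the same point.

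\begin{lemma}\label{algebra}
One has
\begin{align}
|G|+|A|&\le\sqrt{\tfrac13(w+\zeta)}\,\|z\|_4^2,\label{alg1}\\
3|G|+2|A|&\le\eta\left(\tfrac{15}4\|z\|_4^2+\tfrac35\|W\|_4^2\right).\label{alg2}
\end{align}
\end{lemma}

\begin{proof}
We claim that at each point there is $\omega\in[0,1]$ with
\begin{equation}\label{omega}
\sqrt3\,|\langle W\circ z,z\rangle|\le\omega|W||z|^2,\qquad\sqrt3\,|\tr z^3|\le(1-\omega^2)|z|^3 .
\end{equation}
We may assume that $|z|=1$ and that $z$ is diagonal, with eigenvalues $z_1,\dots,z_4$. For $i=1,2,3$ put $a_i=z_1+z_{i+1}$, and let $k_i$ be the component $W_{1j1j}$ with $j=i+1$. Since $W$ is trace-free, $\sum k_i=0$ and complementary coordinate planes have equal components. Thus
\[
\sum a_i^2=1,\quad\tr z^3=3a_1a_2a_3,\quad\langle W\circ z,z\rangle=2\sum k_ia_i^2,\quad|W|^2\ge8\sum k_i^2 .
\]
Let $\sigma=\sum_{i<j}a_i^2a_j^2\le\frac13$ and $\omega^2=1-3\sigma$. Then $\sum(a_i^2-\frac13)^2=\frac23\omega^2$, and Cauchy--Schwarz gives the first inequality of (\ref{omega}). The second follows from $\sigma^2\ge3(a_1a_2a_3)^2\sum a_i^2$.

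Now use the inequalities
\[
\omega|W|+(1-\omega^2)|z|\le\sqrt{|W|^2+|z|^2},\qquad3\omega|W||z|\le\tfrac{15}4\omega^2|z|^2+\tfrac35|W|^2 .
\]
Together with (\ref{omega}) and H\"older's inequality they give (\ref{alg1}) and (\ref{alg2}) respectively.
\end{proof}

We need two facts about $W^\pm$, stated here for $W^+$. Put $\rho=|W^+|$. The first is the Weitzenb\"ock formula for $\delta$ on self-dual Weyl tensors (see \cite{Derd}, \cite[\S6.8]{PR}, and \cite[\S3]{CGY} for the case $\varphi=1$). For any metric and any Lipschitz function $\varphi$,
\begin{equation}\label{weitz}
4\big(\delta W^+,\delta(\varphi W^+)\big)=\big(\N W^+,\N(\varphi W^+)\big)+\int\varphi\left(\tfrac12s\rho^2-72\det W^+\right).
\end{equation}
The determinant is that of the endomorphism of $\Lambda^+$, and $72\det W^+\le\frac{\sqrt6}2\rho^3$. The second fact is the refined Kato inequality of \cite{GL,CGH}, with the divergence term retained.

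\begin{lemma}\label{kato}
For $1\le k<\frac53$ one has, almost everywhere,
\[
k|\N\rho|^2\le|\N W^+|^2+\frac{8(k-1)}{5-3k}|\delta W^+|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal W^+$ be the five-dimensional space of self-dual Weyl tensors. Then $\mathbb R^4\otimes\mathcal W^+$ is the sum of irreducible $SO(4)$-modules of dimensions $12$ and $8$. Write $\Theta=\Theta'+\Theta''$ accordingly. The contraction $c$ which defines $\delta$ kills the first summand, so by Schur's lemma $|c\Theta|^2=\kappa|\Theta''|^2$ for a constant $\kappa$. For $\psi\in\mathcal W^+$ one has $\psi_{ipqr}\psi_j{}^{pqr}=\frac14|\psi|^2g_{ij}$, that is,
\begin{equation}\label{contraction}
|c(\xi\otimes\psi)|^2=\tfrac14|\xi|^2|\psi|^2 .
\end{equation}
Summing over an orthonormal basis gives $8\kappa=5$. So the two components of a unit tensor $\xi\otimes\psi$ have squared norms $\frac35$ and $\frac25$. Pairing $\Theta=\N W^+$ with $d\rho\otimes W^+$, we get $|\N\rho|\le\sqrt{3/5}\,|\Theta'|+\sqrt{2/5}\,|\Theta''|$. By Cauchy--Schwarz,
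\[
k|\N\rho|^2\le|\Theta'|^2+\frac{2k}{5-3k}|\Theta''|^2 .
\]
Since $|\Theta''|^2=\frac85|\delta W^+|^2$, the lemma follows.
\end{proof}

\begin{prop}\label{coercive}
If $\epsilon_0$ is small enough and (I) or (II) holds, then
\begin{gather}
Q\ge\max\left\{\frac18,\ \frac{\zeta}{4(y-\eta)}\right\}\|z\|_4^2,\label{Qlower}\\
\|W\|_4^2+\|z\|_4^2+\|f\|_4^2\le C\sqrt\zeta\,\|E\| .\label{coer}
\end{gather}
\end{prop}

\begin{proof}
By (\ref{GB2}) and (\ref{Ilower}) we have $\|\N z\|^2\le I+\frac16\|s\|\,\|z\|_4^2\le CI$. The Bianchi identity bounds $|\N s|$ and $|\delta W|$ by $C|\N z|$, and $\zeta\le\|z\|_4^2$. Hence (\ref{f4}) and Theorem \ref{weylL4} of the appendix give
\begin{equation}\label{byI}
\|W\|_4^2+\|z\|_4^2+\|f\|_4^2\le CI .
\end{equation}
We prove (\ref{Qlower}) in three cases.

\smallskip
\emph{Case 1: (I) holds and $w\le\frac{16}3$.} By (\ref{Ilower}) and (\ref{alg1}),
\[
Q\ge\gamma\|z\|_4^2,\qquad\gamma=y-2\sqrt{\tfrac13(w+\zeta)} .
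\]
Let $m=64-9w-8\zeta=6\big(y^2-\frac43(w+\zeta)\big)$. The two upper bounds on $w$ give $m\ge16-8\zeta$ and $m\ge10\zeta-8$. Using the first for $\zeta\le\frac43$ and the second for $\zeta\ge\frac43$, we find $m\ge\max\{\frac{16}3,4\zeta\}$. Therefore $\gamma\ge m/(12y)\ge\frac18$, and
\[
4(y-\eta)\gamma\ge\tfrac13\left(1-\eta/y\right)m .
\]
If $\zeta\le\frac85$, then $\eta^2/y^2\le3.2/56<\frac1{16}$, and the right side is at least $\frac13\cdot\frac34\cdot4\zeta=\zeta$. If $\zeta\ge\frac85$, then $m\ge5\zeta$, and by (\ref{range}) the right side is at least $\frac13\cdot\frac58\cdot5\zeta>\zeta$.

\smallskip
\emph{Case 2: (I) holds and $w\ge\frac{16}3$.} Now
\[
\zeta\le\tfrac43,\qquad w\ge4\zeta,\qquad\eta\le\tfrac23,\qquad y\ge3.05,\qquad y-\eta\ge\tfrac73 .
\]
Apply (\ref{weitz}) with $\varphi=1$, Lemma \ref{kato} with $k=\frac43$, and (\ref{sob}). Since $\|\rho\|^2=w/2$,
\begin{align*}
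\tfrac{20}3\|\delta W^+\|^2&\ge\int\tfrac43|\N\rho|^2+\tfrac12s\rho^2-\tfrac{\sqrt6}2\rho^3\\
&\ge\left(\tfrac43y-\tfrac12\sqrt{3w}\right)\|\rho\|_4^2+\tfrac5{18}\int s\rho^2 .
\end{align*}
Add the same inequality for $W^-$ and multiply by $\frac3{10}$. As $\frac25y-\frac3{20}\sqrt{24}\ge0.48$ and $\|W^+\|_4^2+\|W^-\|_4^2\ge\|W\|_4^2$, we obtain
\[
2\|\delta W\|^2\ge0.48\|W\|_4^2+\tfrac1{12}\int s|W|^2 .
\]
By (\ref{cotton}) this means
\[
Q+G\ge0.48\|W\|_4^2+\tfrac1{12}\Big(\|\N s\|^2+\bs(w-2\zeta)+\int f\left(|W|^2-2|z|^2\right)\Big).
\]
Since $w-2\zeta\ge2\zeta$, inequality (\ref{f4}) shows that the first two terms in the parentheses sum to at least $\frac73\|f\|_4^2$. Put $P=\|W\|_4^2+2\|z\|_4^2$. The third term is bounded in absolute value by
\[
\|f\|_4\left(\sqrt w\,\|W\|_4+2\sqrt\zeta\,\|z\|_4\right)\le\|f\|_4\sqrt{8P}\le\tfrac73\|f\|_4^2+\tfrac67P .
\]
Thus
\[
Q+G\ge0.48\|W\|_4^2-\tfrac1{14}P\ge\tfrac25\|W\|_4^2-\tfrac17\|z\|_4^2 .
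\]
Add to this the inequality $Q\ge y\|z\|_4^2-2G+2A$. By (\ref{alg2}) we have $3G-2A\le\frac52\|z\|_4^2+\frac25\|W\|_4^2$, so
\[
2Q\ge\left(y-\tfrac17-\tfrac52\right)\|z\|_4^2\ge\tfrac25\|z\|_4^2 .
\]
This proves (\ref{Qlower}), because $\zeta/(4(y-\eta))\le\frac17$.

\smallskip
\emph{Case 3: (II) holds.} By (\ref{alg2}) and (\ref{byI}), $Q\ge(1-C\eta)I$. Fix $\epsilon_0$ so small that $C\eta\le\frac12$. Then $Q\ge\frac12y\|z\|_4^2\ge\|z\|_4^2$, which implies (\ref{Qlower}).

\smallskip
In every case (\ref{alg1}) and (\ref{Qlower}) give $I\le Q+C\|z\|_4^2\le CQ$. Also $\|\Delta s\|=\|\tr E\|\le2\|E\|$, so (\ref{Ez}) and (\ref{interp}) give
\[
2Q=(E,z)+\tfrac14\|\N s\|^2\le(1+\sqrt3)\sqrt\zeta\,\|E\| .
\]
Together with (\ref{byI}) this proves (\ref{coer}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapthm}]
If $E=0$, then (\ref{coer}) shows that $W$, $z$ and $f$ vanish. Moreover $\bs>0$.
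\end{proof}

\section{A-priori Estimate for the Weyl Energy}

Let $B$ be the gradient of $\int|W|^2dV$, a constant multiple of the Bach tensor. Along (\ref{flow}),
\begin{equation}\label{evol}
\frac d{dt}(2\zeta)=-\|E\|^2,\qquad\frac{dw}{dt}=-(B,E).
\end{equation}
The gradient of $\int s^2dV$ is $2(\N^2s-\Delta s\,g-sz)$, so (\ref{GB}) gives
\begin{equation}\label{split}
E=B+\tfrac13\left(\N^2s-\Delta s\,g-sz\right).
\end{equation}
By diffeomorphism invariance $E$ and $B$ are divergence-free. By conformal invariance $B$ is trace-free.

\begin{prop}\label{monotone}
Suppose that $g$ satisfies (I) or (II) and $\zeta>0$. Then
\[
D:=\|E\|^2+(B,E)>0 .
\]
That is, $w+2\zeta$ has negative derivative at $g$ along (\ref{flow}).
\end{prop}

\begin{proof}
Let $H=B-\frac13sz=E-\frac13(\N^2s-\Delta s\,g)$. The tensor $B$ is $L^2$-orthogonal to $\N^2s$ and to $\Delta s\,g$. Hence
\[
(B,E)=(B,H)=\|H\|^2+\tfrac13(H,fz)+\tfrac13\bs\,(H,z).
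\]
From (\ref{Ez}) and $(\N^2s,z)=-\frac14\|\N s\|^2$ we get $(H,z)=2Q-\frac16\|\N s\|^2$. Completing the square in $H$,
\begin{equation}\label{BE}
(B,E)\ge\tfrac13\bs\left(2Q-\tfrac16\|\N s\|^2\right)-\tfrac1{36}\|f\|_4^2\|z\|_4^2 .
\end{equation}
Splitting $E$ into its trace and trace-free parts, and pairing the latter with $z$,
\begin{equation}\label{EE}
\|E\|^2\ge\tfrac14\|\Delta s\|^2+\zeta^{-1}\left(2Q-\tfrac14\|\N s\|^2\right)^2 .
\end{equation}
Introduce
\[
v=\frac{2Q}\zeta,\qquad x=\frac{\|\N s\|^2}\zeta,\qquad u=v-\frac x4 .
\]
By (\ref{f4}) and (\ref{Qlower}), $\|f\|_4^2\|z\|_4^2\le2\zeta v(x+2\bs)$. Adding (\ref{BE}) and (\ref{EE}) therefore gives
\begin{equation}\label{Dlower}
\frac D\zeta\ge\frac{\|\Delta s\|^2}{4\zeta}+u^2+\frac{2\bs}9u-\frac{xv}{18}.
\end{equation}

Suppose first that $x>\bs$. By (\ref{interp}) the first term of (\ref{Dlower}) is at least $x^2/48$. Substituting $v=u+x/4$ and minimizing over $u$,
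\[
\frac D\zeta\ge\frac{x^2}{144}+u^2+\frac{4\bs-x}{18}u\ge\frac{9x^2-(4\bs-x)^2}{1296}=\frac{(x-\bs)(x+2\bs)}{162}>0 .
\]

Now suppose that $x\le\bs$, and let $\lambda=\min\{\frac29\bs,\ y-2\eta+\frac1{12}\bs\}$. The bounds $6y\le\bs\le\frac{13}2y$ and $\eta<\frac38y$ imply
\[
0\le\tfrac29\bs-\lambda\le2\eta,\qquad\lambda-\tfrac1{18}\bs\ge\min\left\{y,\ \tfrac76y-2\eta\right\}>\tfrac23(y-\eta).
\]
By (\ref{poincare}) the first term of (\ref{Dlower}) is at least $\lambda x/4=\lambda(v-u)$. Since $v>0$,
\[
\frac D\zeta\ge\left(\lambda-\tfrac1{18}\bs\right)v+u^2+\left(\tfrac29\bs-\lambda\right)u>\tfrac23(y-\eta)v-\eta^2 .
\]
Finally (\ref{Qlower}) and $\|z\|_4^2\ge\zeta=3\eta^2$ give $v\ge3\eta^2/(2(y-\eta))$. Hence $D>0$.
\end{proof}

\section{Long Time Existence}

We use three general facts about (\ref{flow}), due to Streets \cite{Streets1} and Bour, in the form given in \cite[Theorems 1.4, 1.5 and 1.8]{Bour}.
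\begin{enumerate}
\item[(a)] There is a unique maximal smooth solution, defined on an interval $[0,T)$.
\item[(b)] If $|\Rm|\le K$ on $[t_0-1,t_0]$, then for each $k$ the norm $\|\N^k\Rm\|$ is bounded on $[t_0-\frac12,t_0]$ in terms of $k$, $K$ and $\FF(g(t_0-1))$.
\item[(c)] If $T<\infty$ and $Y_{[g(t)]}$ has a positive lower bound, then the curvature is unbounded on $[0,T)$.
\end{enumerate}
We also use a standard consequence of Moser iteration. If a metric satisfies $\|u\|_4^2\le C_S(\|\N u\|^2+\|u\|^2)$ for all $u$, then every tensor $\Theta$ satisfies
\begin{equation}\label{embed}
\|\Theta\|_\infty\le C(C_S)\sum_{j=0}^3\|\N^j\Theta\| .
\end{equation}
Inequality (\ref{sob}) is scale invariant. So (\ref{embed}) holds uniformly for metrics of any volume for which $y>2$ and the curvature is uniformly bounded.

\begin{prop}\label{longtime}
Suppose $Y_{[g_0]}>0$ and $g_0$ satisfies (I) or (II). Then the same holds for every $g(t)$, and $w+2\zeta$ is nonincreasing. Moreover $T=\infty$ and the curvature is uniformly bounded.
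\end{prop}

\begin{proof}
By (\ref{evol}), $\zeta$ is nonincreasing. If it vanishes at some time, then from that time on the metric is Einstein and the flow is stationary.

Let $t_1$ be the supremum of the times up to which the hypotheses hold, and suppose $t_1<T$. The condition (I), respectively (II), holds at $t_1$ by continuity. The Yamabe constant is continuous in $t$ and at least $12\pi$ up to $t_1$, so it remains positive slightly beyond $t_1$. By Proposition \ref{monotone}, either $w+2\zeta$ has negative derivative at $t_1$ or the flow is stationary after $t_1$. In both cases the hypotheses persist, a contradiction. So they hold on $[0,T)$, and $w+2\zeta$ is nonincreasing.

By (\ref{coer}) and (\ref{evol}),
\begin{equation}\label{L4}
\|\Rm\|_4^4\le C\left(1+\|E\|^2\right),\qquad\int_0^T\|E\|^2dt\le2\zeta(0).
\end{equation}
Suppose the curvature is unbounded. Choose $t_i\to T$ such that
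\[
K_i:=\|\Rm\|_\infty(t_i)=\max_{[0,t_i]}\|\Rm\|_\infty\to\infty .
\]
For large $i$, the metrics $g_i(t)=K_i\,g(t_i+K_i^{-2}t)$ solve (\ref{flow}) on $[-1,0]$ with $|\Rm|\le1$. By (b) and (\ref{embed}), all covariant derivatives of their curvature are bounded on $[-\frac12,0]$, uniformly in $i$. Hence so is $\partial_t|\Rm|^2$. There is therefore $\tau>0$, independent of $i$, such that $\|\Rm\|_\infty\ge\frac12$ on $[-\tau,0]$.

Fix a smooth function $\psi$ which vanishes on $[0,\frac1{16}]$ and equals $1$ on $[\frac14,\infty)$. Applying (\ref{embed}) to $\psi(|\Rm|^2)$ bounds the volume of $\{|\Rm|\ge\frac14\}$ from below, uniformly in $i$ and $t\in[-\tau,0]$. Thus $\int_{-1}^0\|\Rm(g_i)\|_4^4\,dt\ge c>0$. This integral is invariant under parabolic rescaling, so (\ref{L4}) gives
\[
c\le\int_{t_i-K_i^{-2}}^{t_i}\|\Rm(g)\|_4^4\,dt\le CK_i^{-2}+C\int_{t_i-K_i^{-2}}^{t_i}\|E\|^2dt .
\]
The right side tends to zero, because $\|E\|^2$ is integrable on $[0,T)$. This contradiction shows that the curvature is bounded, and then $T=\infty$ by (c).
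\end{proof}

\section{Exponential Convergence}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{sharpthm}]
Proposition \ref{longtime} gives long time existence and monotonicity, and shows that (\ref{coer}) holds at all times. In particular $\zeta\le\|z\|_4^2\le C\sqrt\zeta\,\|E\|$, so
\begin{equation}\label{loj}
\zeta\le C\|E\|^2 .
\end{equation}
With (\ref{evol}) this gives $\zeta(t)\le\zeta(0)e^{-ct}$ for a universal $c>0$.

By (b) and (\ref{embed}), all covariant derivatives of the curvature are bounded for $t\ge1$, in $L^2$ and in $L^\infty$. Integration by parts gives $\|\N^jz\|^2\le C_j\|z\|\,\|\N^{2j}z\|$. So each $\N^jz$ decays exponentially in $L^2$, and by (\ref{embed}) in $L^\infty$. Since $\N s=4\divg z$, every term of (\ref{Eformula}) contains $z$ or one of its derivatives as a factor. Hence each $\N^jE$ decays exponentially in $L^\infty$. Integrating (\ref{flow}) in time, as in \cite[\S\S14, 17]{Hamilton}, we see that $g(t)$ converges exponentially in every $C^k$ norm to a smooth metric $g_\infty$. Passing to the limit in (\ref{coer}) shows that $W$, $z$ and $f$ vanish for $g_\infty$. Its scalar curvature is positive because $\bs\ge6y$ along the flow.
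\end{proof}

\begin{proof}[Proof of Theorem \ref{linearthm}]
In our normalization the left side equals $w+2\zeta+\frac16\|f\|^2$. The bound $\|f\|^2\le12\zeta$ uses only (\ref{GB2}) and (\ref{sob}), so it suffices to prove $w\le C\zeta$. If $\zeta\ge\epsilon_0$ this follows from $w<32$.

Otherwise (II) holds, and we run the flow starting from $g$. By (\ref{coer}) and (\ref{loj}),
\[
\|sz\|\le\bs\sqrt\zeta+\|f\|_4\|z\|_4\le C\|E\| .
\]
Since $\divg E=0$ and $\tr E=-\Delta s$, formula (\ref{split}) gives
\[
(B,E)=\|E\|^2-\tfrac13\|\Delta s\|^2+\tfrac13(E,sz)\le C\|E\|^2 .
\]
As $w(t)\to0$, we conclude from (\ref{evol}) that $w(0)=\int_0^\infty(B,E)\,dt\le2C\zeta(0)$.
\end{proof}

\section{Related Questions}

It remains open whether Theorem \ref{mainthm} holds under the hypothesis $\int|\oRm|^2dV<16\pi^2\chi(M)$. A positive answer would imply that every critical metric on $S^4$ with $Y_{[g]}>0$ and $\int|\oRm|^2dV<32\pi^2$ is round. We do not know how to prove even this. For Bach-flat metrics the analogous statement is true \cite[Theorem 2.1]{CC}, but its proof changes the metric conformally, and the equation $\grad\FF=0$ is not conformally invariant.

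We have not optimized the constant $4\pi^2$. One evident loss is in (\ref{Ilower}), where $z$ is treated as a scalar. On the unit sphere the first eigenvalue of $\N^*\N+\frac16s$ is $2$ on functions, but it is $10$ on trace-free, divergence-free symmetric tensors. It would be useful to have a version of (\ref{sob}) which detects this difference.

\section{Appendix: An $L^4$ Inequality for the Weyl Tensor}

The following inequality is a quantitative form, on a smaller range of energies, of Gursky's gap theorem for $\delta W^+=0$ \cite{Gursky2}. As in \cite{Gursky2,GL}, we apply the Sobolev inequality to a fractional power of $|W^+|$. To keep the divergence term under control, we truncate this power and then average over the truncation level.

\begin{thm}\label{weylL4}
With the conventions of section 2, suppose $Y_{[g]}>0$ and $w\le33$. Then
\[
\|W\|_4^2\le C\left(\|\delta W\|^2+\|f\|_4^2\right).
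\]
\end{thm}

\begin{proof}
Let $Z=\|\delta W\|^2+\|f\|_4^2$. By symmetry it suffices to bound $\rho=|W^+|$. For $t>0$ define
\[
\varphi=\min\{1,t/\rho\},\qquad h=\sqrt\varphi\,\rho=\min\{\rho,\sqrt{t\rho}\},\qquad u=\left(\sqrt{t\rho}-t\right)_+\le h .
\]
Almost everywhere, $\rho\N\varphi$ equals $-\varphi\N\rho$ on $\{\rho>t\}$ and zero elsewhere. Using (\ref{contraction}), we get
\begin{align*}
\langle\N W^+,\N(\varphi W^+)\rangle&=\varphi\left(|\N W^+|^2-1_{\{\rho>t\}}|\N\rho|^2\right),\\
4\langle\delta W^+,\delta(\varphi W^+)\rangle&\le\varphi\left(4|\delta W^+|^2+2|\N\rho||\delta W^+|\right)\\
&\le\varphi\left(44|\delta W^+|^2+\tfrac1{40}|\N\rho|^2\right).
\end{align*}
Insert these into (\ref{weitz}) and apply Lemma \ref{kato} with $k=\frac{33}{20}$. The resulting coefficient of $\varphi|\N\rho|^2$ is $\frac58$ on $\{\rho>t\}$ and is positive elsewhere. On that set $\varphi|\N\rho|^2=4|\N u|^2$, so
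\[
\tfrac52\|\N u\|^2+\tfrac12\int sh^2\le C\|\delta W\|^2+\tfrac{\sqrt6}2\|\rho\|\,\|h\|_4^2 .
\]
Since $\bs>0$ and $0\le u\le h\le\rho$,
\[
\int s\left(\tfrac5{12}u^2-\tfrac12h^2\right)\le\tfrac12\|f\|_4\|h\|_4\|\rho\|\le\tfrac1{10}\|h\|_4^2+C\|f\|_4^2 .
\]
Because $w\le33$, we have $\frac{\sqrt6}2\|\rho\|<5$ and $\frac52y>5.68$. Hence (\ref{sob}) gives $\|u\|_4^2\le CZ+0.9\|h\|_4^2$. Squaring,
\begin{equation}\label{level}
\int\left(u^4-\tfrac56h^4\right)\le CZ^2\qquad\text{for all }t>0 .
\end{equation}

Let $a=\frac1{60}$. At each point of $M$, using $(1-\sqrt\tau)^4\ge1-4\sqrt\tau$ on $[0,1]$,
\begin{align*}
\int_0^\infty t^{a-3}u^4dt&=\rho^{2+a}\int_0^1\tau^{a-1}(1-\sqrt\tau)^4d\tau\ge52\rho^{2+a},\\
\int_0^\infty t^{a-3}h^4dt&=\left(\frac1a+\frac1{2-a}\right)\rho^{2+a}\le61\rho^{2+a}.
\end{align*}
Note that $52-\frac56\cdot61>1$. Fix $t_0>0$, and integrate the left side of (\ref{level}) against $t^{a-3}dt$. For $t\ge t_0$ use (\ref{level}), and for $t\le t_0$ use $\int u^4\le t^2\|\rho\|^2$. This yields
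\[
\int\rho^{2+a}\le C\left(Z^2t_0^{a-2}+t_0^a\right).
\]
Taking $t_0=Z$, or letting $t_0\to0$ if $Z=0$, we obtain $\int\rho^{2+a}\le CZ^a$. By H\"older's inequality,
\[
\int\rho^3\le\Big(\int\rho^{2+a}\Big)^{\frac1{2-a}}\Big(\int\rho^4\Big)^{\frac{1-a}{2-a}}\le CZ^{\frac a{2-a}}\left(\|\rho\|_4^2\right)^{\frac{2-2a}{2-a}} .
\]
The two exponents on the right sum to one. Finally, (\ref{weitz}) with $\varphi=1$, Kato's inequality and (\ref{sob}) give
\[
y\|\rho\|_4^2\le4\|\delta W\|^2+\tfrac{\sqrt6}2\int\rho^3+\tfrac13\|f\|_4\|\rho\|_4\|\rho\| .
\]
By Young's inequality the last two terms sum to at most $\|\rho\|_4^2+CZ$. Since $y>2$, it follows that $\|\rho\|_4^2\le CZ$.
\end{proof}

\end{document}
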